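\documentclass[aps,tightenlines,notitlepage,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\def\p{\partial}
\def\W{\mathcal{W}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\ve{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Regular parallel waves in Einstein-non linear sigma models:\\ classification, causality and charges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all smooth parallel waves with complete wavefronts and a continuous deficit angle strictly between $0$ and $2\pi$, for Einstein-non linear sigma models with any compact target. No ansatz is made for the matter field. Each wave is obtained by quadratures from a path of minimal two-spheres in the target and a harmonic function. We prove that it is globally hyperbolic if and only if the matter field has the same limit at infinity on all wavefronts and the harmonic function is sub-quadratic, and that it is then geodesically complete. For pulses and periodic waves with a logarithmic far field, the mean mass per length is bounded below by the area of the minimal sphere, and hence by a topological charge. Only static strings attain the bound. For the target $SU(2)$, the globally hyperbolic waves of degree $n$ carry $4n$ free matter profiles. For every target $SU(N)$, the net baryon charge between any two wavefronts vanishes.
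\end{abstract}
\maketitle
\tableofcontents

\section{Introduction: waves in the Einstein non-linear sigma model}\label{intro}

At low energies, pions are described by an $SU(2)$ valued field $U$ with Lagrangian $\frac K4\text{Tr}(L^aL_a)$, where $L_a=U^{-1}\p_aU$. A scaling argument rules out static solitons of finite energy in Minkowski spacetime \cite{Derrick}. This has drawn attention to extended configurations and to the effects of gravity. The gravitating theory is one of the Einstein-non linear sigma models (ENLSM), in which a field $\Psi$ maps spacetime into a compact boundaryless Riemannian manifold $(\mathcal N,G_{AB})$:
\begin{equation}\label{action}
S=\int_M d^4x\sqrt{-g}\left(\frac{\mathcal R}{2\kappa}-\frac K2\,g^{ab}\p_a\Psi^A\p_b\Psi^BG_{AB}\right),\qquad \lambda\equiv K\kappa>0 .
\end{equation}
For pions, $\mathcal N=SU(2)$ is the unit three-sphere and $\lambda\ll1$.

Static strings with target $S^2$ were found by Comtet and Gibbons \cite{CG}, and stationary $SU(2)$ tubes by Canfora \textit{et al.} \cite{Canfora}. Bonga and Dotti \cite{BD} extended the latter to parallel waves with one free profile, and showed that these are strongly causal. Their metric has a logarithmic singularity on the axis. They noted that the logarithm can be moved to infinity, but did not pursue that choice. They closed by asking whether there are solutions with a topological baryon charge, and whether mass is bounded by a topological charge for general targets.

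Later work has also relied on particular ans\"atze. Reference \cite{Barriga} embeds the tubes in $SU(N)$ and adds vector mesons. Reference \cite{Giacomini} gives smooth, axisymmetric spinning pulses with one free profile and no net baryon charge. For K\"ahler targets, the local form of the waves with holomorphic scalars is known from supergravity \cite{sugra}. To our knowledge, neither a global classification nor a characterization of the globally hyperbolic waves has been given.

In this work we obtain both, for every target. A metric with a covariantly constant null vector $\p_v$ has, locally, the Brinkmann form \cite{Brinkmann}
\begin{equation}\label{metric}
ds^2=-du\,dv+H\,du^2+2A_i\,dx^idu+h_{ij}\,dx^idx^j,
\end{equation}
with $H$, $A$ and $h$ depending on $(u,x)$. By a \textit{regular wave} we mean a smooth solution of (\ref{action}) on $M=\R^2_{(u,v)}\times\W$, with $\W$ a connected surface and the metric (\ref{metric}), such that every wavefront $(\W,h_u)$ is complete and its total curvature
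\begin{equation}\label{deficit}
\tfrac12\int_\W\mathcal R_\W\,dS\equiv2\pi(1-\beta)
\end{equation}
is continuous in $u$, with $0<\beta<1$. The quantity (\ref{deficit}) is the deficit angle at infinity. The restriction on its range leaves out only flat fronts and the values $2\pi$ and $4\pi$, which for $SU(2)$ require the fine tuning $1/\lambda\in\mathbb Z$. No symmetry or decay of $\Psi$ is assumed. We prove the following.
\begin{itemize}
\item[i)] Up to a change of coordinates, the regular waves are exactly those built in Sec.~\ref{general} from two data. One is a smooth path $\Psi_u$ of non-constant harmonic maps $S^2=\C\cup\{\infty\}\to\mathcal N$, that is, of minimal spheres, with area $E<2\pi/\lambda$. The other is a smooth function $Z=\sum_{k\geq1}z_k(u)w^k$, entire in $w\in\C$. The number $\beta=1-\lambda E/2\pi$ is constant.
\item[ii)] A regular wave is globally hyperbolic if and only if $\Psi_u(\infty)$ is independent of $u$ and $z_k\equiv0$ for all $k\geq2\beta$. In that case it is also geodesically complete.
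\item[iii)] For globally hyperbolic pulses and periodic waves with $Z=0$, the mean mass per length is at least $KE$, with equality only for static strings. In turn, $E$ bounds the topological charges of the front.
\item[iv)] For $\mathcal N=SU(N)$, every regular wave has zero baryon charge between any two fronts.
\end{itemize}
Results iii) and iv) answer, for regular waves, the two questions raised in \cite{BD}.

We reduce the field equations in Sec.~\ref{fields} and solve them in Sec.~\ref{solutions}. Section \ref{anytarget} deals with the causal structure and the mass per length. In Sec.~\ref{su2} we give the explicit $SU(2)$ solutions and compute the baryon charge. Section \ref{concl} contains a summary and some open problems.

\section{Fields and field equations}\label{fields}

In this section we write the field equations as equations on the wavefronts. A dot denotes $\p_u$, $\langle\cdot,\cdot\rangle$ is the target metric (extended complex bilinearly), and we fix a unit of length.

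The action (\ref{action}) gives the wave map equation for $\Psi$, together with
\begin{equation}\label{ee}
R_{ab}=\lambda\langle\p_a\Psi,\p_b\Psi\rangle .
\end{equation}
For the metric (\ref{metric}) we have $\Gamma^u_{ab}=\Gamma^a_{vb}=0$, the $\Gamma^i_{jk}$ are those of $h_u$, and
\begin{equation}\label{christoffel}
\Gamma^i_{uj}=\tfrac12h^{ik}(\dot h_{kj}+\p_jA_k-\p_kA_j),\qquad
\Gamma^i_{uu}=h^{ik}(\dot A_k-\tfrac12\p_kH).
\end{equation}
The $\Gamma^v_{ab}$ do not enter the Ricci tensor. Treating (\ref{christoffel}) as tensors on $\W$, one finds $R_{va}=0$ and
\begin{equation}\label{ricci}
R_{ij}=\tfrac12\mathcal R_\W h_{ij},\qquad
R_{ui}=\nabla_j\Gamma^j_{ui}-\p_i\Gamma^j_{uj},\qquad
R_{uu}=\nabla_i\Gamma^i_{uu}-\dot\Gamma^i_{ui}-\Gamma^i_{uj}\Gamma^j_{ui}.
\end{equation}
The $vv$ component of (\ref{ee}) forces $\p_v\Psi=0$. Since $g^{uu}=g^{ui}=0$ and $g^{ij}=h^{ij}$, the wave map equation then says that each $\Psi_u:(\W,h_u)\to\mathcal N$ is harmonic. The $ij$ components imply that $\Psi_u$ is weakly conformal and that $\mathcal R_\W\geq0$.

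Suppose now that $h=e^{2\sigma}|dw|^2$, with $w=x^1+ix^2=re^{i\theta}$. Let $\p=\p_w$, $\Delta=4\p\bar\p$ and $dS=e^{2\sigma}d^2x$, and define
\begin{equation}
\ve=\tfrac12\left(|\p_1\Psi|^2+|\p_2\Psi|^2\right),\qquad
b=e^{-2\sigma}(\p_1A_2-\p_2A_1),\qquad \chi=\dot\sigma+\tfrac i2b .
\end{equation}
The matrix $\Gamma^i_{uj}$ acts on $\C$ as multiplication by $\chi$. For harmonic and conformal $\Psi_u$, the remaining equations are therefore
\begin{align}
\Delta\sigma&=-\lambda\ve,\label{e1}\\
\bar\p\chi&=-\lambda\langle\dot\Psi,\bar\p\Psi\rangle,\label{e2}\\
\Delta H-2\p_i\dot A_i&=-2e^{2\sigma}\left[\lambda|\dot\Psi|^2+2\re(\dot\chi+\chi^2)\right].\label{e3}
\end{align}

We will solve them with the logarithmic potential $\Delta^{-1}\eta=\frac1{2\pi}\int\ln|w-w'|\,\eta(w')\,d^2x'$. If, for some $a>0$, the $k$-th derivatives of $\eta$ are $O(r^{-2-a-k})$ for all $k\geq0$, then
\begin{equation}\label{potential}
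\Delta^{-1}\eta=\frac{\ln r}{2\pi}\int\eta\,d^2x+o(1),\qquad
\p_i\Delta^{-1}\eta=O(r^{-1}),\qquad \p_i\p_j\Delta^{-1}\eta=O(r^{-2}).
\end{equation}
These standard estimates follow by separating the region $|w'-w|<r/2$ with a smooth cutoff and letting the derivatives act on the source there. All estimates below are uniform on compact intervals of $u$.

\section{Parallel wave solutions}\label{solutions}

In this section we prove i). We first determine a single front, then show that the fronts can be uniformized smoothly in $u$, and finally integrate (\ref{e2}) and (\ref{e3}).

Three known facts about harmonic maps will be used \cite{SU,EL}. A harmonic map $\C\to\mathcal N$ of finite energy $E=\int\ve\,d^2x$ extends smoothly to $S^2$. Harmonic maps of a disk with small enough energy obey uniform interior bounds on all their derivatives. A non-constant harmonic map of $S^2$ is conformal, so that $E$ is its area, and its differential has finitely many zeros (branch points), each of finite order.

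\subsection{The wavefronts}

For any smooth map $\varphi:S^2\to\mathcal N$, set $\beta=1-\lambda E/2\pi$ and
\begin{equation}\label{sigma}
\sigma[\varphi]=-\lambda\Delta^{-1}\ve=\tfrac12(\beta-1)\ln(1+r^2)+\tau .
\end{equation}
The function $\tau$ defined here tends to zero at infinity, by (\ref{potential}). Moreover, $\Delta\tau\,d^2x$ is a smooth two-form on $S^2$ with zero integral. Hence $\tau$ is smooth on $S^2$ and depends smoothly on any parameters in $\varphi$. For $\beta>0$ the metric $e^{2\sigma[\varphi]}|dw|^2$ is complete and asymptotic to a cone of angle $2\pi\beta$.

Now take a front of a regular wave. It is not compact, since its total curvature is not a multiple of $2\pi$. A complete, non-compact, non-flat surface with $\mathcal R_\W\geq0$ is conformal to $\C$ \cite{Huber}, so $h_u=e^{2\sigma}|dw|^2$ globally. By (\ref{e1}), $\lambda E$ equals the total curvature. Thus $\Psi_u$ extends to a harmonic sphere, and the two definitions of $\beta$ agree.

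Equation (\ref{e1}) also gives $\sigma=\sigma[\Psi_u]+\re f$ with $f$ entire. As $\sigma[\Psi_u]$ is bounded above and $h_u$ is complete, the flat metric $|e^fdw|^2$ is complete. A primitive of $e^f$ is a local isometry from this metric to the Euclidean plane. It is therefore a covering map, and hence affine. It follows that
\begin{equation}\label{front}
\sigma=\sigma[\Psi_u]+\text{constant}.
\end{equation}

\subsection{Dependence on the null coordinate}

Nothing was assumed about $u$-derivatives at large distances. We must therefore prove that $w$ can be chosen smooth in $u$, and that $\Psi$ is then smooth on $\R\times S^2$.

Orient $\W$, and fix a point $o\in\W$ and an $h_u$-unit vector at $o$ depending smoothly on $u$. Let $w_u:\W\to\C$ be the biholomorphism that takes $o$ to $0$ and this vector to $1$, and let $\varphi_u=\Psi_u\circ w_u^{-1}$. By (\ref{front}), $w_u$ is an isometry from $h_u$ to $\hat h[\varphi_u]$, where
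\begin{equation}
\hat h[\varphi]=e^{2\sigma[\varphi]-2\sigma[\varphi](0)}|dw|^2 .
\end{equation}

\textit{Continuity.} Let $u_j\to u_0$, and cover $\W$ by local isothermal charts that depend smoothly on $u$. In these charts the $w_{u_j}$ are univalent functions. Koebe's distortion theorem, applied along chains of charts starting at $o$, bounds them on compact sets. Every subsequence thus has a further subsequence that converges smoothly on compact sets. The limit is holomorphic for $h_{u_0}$, normalized at $o$, and injective by Hurwitz's theorem. Injective entire functions are affine, so the limit is $w_{u_0}$.

It follows that $\varphi_{u_j}\to\varphi_{u_0}$ smoothly on compact subsets of $\C$. The total energies also converge, because (\ref{deficit}) is continuous. The energy outside a large disk is then uniformly small for large $j$, and the small energy bounds give $\varphi_{u_j}\to\varphi_{u_0}$ in $C^\infty(S^2)$.

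\textit{Smoothness.} The linearized harmonic map equation at $\varphi=\varphi_{u_0}$ is elliptic and self-adjoint, with a finite dimensional kernel $\mathcal J$. We apply the Lyapunov--Schmidt reduction \cite{Simon}, in which the part of the equation orthogonal to $\mathcal J$ is solved by the implicit function theorem. It gives a smooth family of maps $\varphi^t$, for $t$ near $0$ in $\mathcal J$, whose derivative at $t=0$ is the inclusion of $\mathcal J$. Every harmonic map close to $\varphi$ belongs to this family, with $t$ a continuous function of the map. Thus $\varphi_u=\varphi^{t(u)}$ near $u_0$, with $t(u)$ continuous.

Let $\exp^t$ be the exponential map at $0$ of the complete metric $\hat h[\varphi^t]$. For $\xi\in T_0\C$ define
\begin{equation}
\mathcal T_\xi(t)=\Big(\varphi^t(\exp^t\xi),\ \big((\exp^t)^*\hat h[\varphi^t]\big)_\xi\Big).
\end{equation}
Each $\mathcal T_\xi(t(u))$ is smooth in $u$, since it can be computed from $\Psi_u$, $h_u$ and the chosen unit vector, without knowing $w_u$. We claim that a variation $\delta$ of $t$ at $t=0$ that annihilates every $\mathcal T_\xi$ is zero.

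The first component gives $\delta\varphi(\exp\xi)+d\varphi(\delta\exp\xi)=0$. Since $\exp$ is onto, there is a smooth vector field $V$, defined away from the branch points, with
\begin{equation}
\delta\varphi=-d\varphi(V),\qquad \delta\exp\xi=V(\exp\xi).
\end{equation}
The second equation shows that $V$ is bounded on bounded sets. The second component of $\mathcal T_\xi$ gives $\exp^*(\delta\hat h+\mathcal L_V\hat h)=0$, so $\delta\hat h+\mathcal L_V\hat h=0$ by Sard's theorem and continuity. Thus $V$ is conformal, that is, $V=X\p+\bar X\bar\p$ with $X$ holomorphic. Being bounded near the branch points, $X$ is entire, and
\begin{equation}\label{dsigma}
\delta\sigma-\delta\sigma(0)=-\re(\p X+2X\p\sigma).
\end{equation}
In fact $X$ is a polynomial, because $\ve|X|^2=|\delta\varphi|^2$ is bounded and $d\varphi$ vanishes at most to finite order at infinity.

Since $\varphi$ is harmonic, $\delta E=0$, and the left side of (\ref{dsigma}) is bounded by (\ref{sigma}). If $X$ has leading term $cw^m$, the right side is $-\re[(m+\beta-1)cw^{m-1}]+O(r^{m-2})$. Hence $m\leq1$. On the other hand, $\exp^t\xi=\xi+O(|\xi|^2)$ for all $t$, so $X$ has a double zero at the origin. Therefore $X=0$ and $\delta\varphi=0$, as claimed.

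As $\mathcal J$ is finite dimensional, finitely many $\mathcal T_\xi$ together form an immersion at $t=0$. Composing with a local left inverse shows that the continuous function $t(u)$ is smooth. Finally, $w_u$ is an isometry between two smooth families of metrics, and its value and differential at $o$ are smooth in $u$. Isometries commute with exponential maps, so joint smoothness in $(u,x)$ propagates from $o$ along chains of normal neighborhoods.

\subsection{The general solution}\label{general}

We may now use $(u,v,w)$ as global coordinates. The metric keeps the form (\ref{metric}), and $\Psi$ is smooth on $\R\times S^2$. Harmonic maps are critical points of $E$, so $E$ and $\beta$ are constant.

The freedom to make $u$-dependent affine changes of $w$ remains. A dilation $w=a\tilde w$ adds $\beta\ln a$ to the constant in (\ref{front}), and we use it to set this constant to zero. A translation centers the energy distribution. We thus arrange
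\begin{equation}\label{gauge}
\sigma=\sigma[\Psi_u],\qquad \int w\,\ve\,d^2x=0 .
\end{equation}
Expanding the kernel of $\Delta^{-1}$ gives $\tau=\frac{\lambda}{2\pi}\re\left(w^{-1}\int w'\ve\,d^2x'\right)+o(r^{-1})$. The second condition in (\ref{gauge}) therefore says that $\tau$ vanishes to second order at $\infty\in S^2$.

Equation (\ref{e2}) is equivalent to
\begin{equation}\label{beq}
\p_1b=-2\vartheta_2,\qquad \p_2b=2\vartheta_1,\qquad
\vartheta_i\equiv\p_i\dot\sigma+\lambda\langle\dot\Psi,\p_i\Psi\rangle .
\end{equation}
Harmonicity gives $\p_i\langle\dot\Psi,\p_i\Psi\rangle=\dot\ve$, so the integrability condition $\p_i\vartheta_i=0$ is the $u$-derivative of (\ref{e1}). Since $\dot\sigma=\dot\tau$, the one-form $\vartheta$ is smooth on $S^2$. Hence (\ref{beq}) has a solution that is smooth on $\R\times S^2$, unique up to a function of $u$. A rotation $w=e^{i\alpha(u)}\tilde w$ preserves (\ref{gauge}) and adds $\dot\alpha\,r^2e^{2\sigma}d\theta$ to $A$. This adds $2\beta\dot\alpha$ to $b(u,\infty)$, so we may set
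\begin{equation}\label{binf}
b(u,\infty)=0 .
\end{equation}

A gradient in $A$ can be absorbed in $v$. We may therefore take $A=\p_1\psi\,dx^2-\p_2\psi\,dx^1$, for which $\p_i\dot A_i=0$. We are left with two Poisson equations,
\begin{equation}\label{poisson}
\Delta\psi=e^{2\sigma}b,\qquad
\Delta H_0=-2e^{2\sigma}\left[\lambda|\dot\Psi|^2+2\re(\dot\chi+\chi^2)\right],
\end{equation}
of which we need only particular solutions. The general solution of (\ref{e3}) is then
\begin{equation}\label{H}
H=H_0+\re Z,\qquad Z=\sum_{k\geq1}z_k(u)\,w^k,
\end{equation}
with $Z$ entire in $w$; a term $z_0(u)$ has been absorbed in $v$. The addition of $\re Z$ is the wave generating transformation of Garfinkle and Vachaspati \cite{GV}. To specify $\psi$ and $H_0$ we distinguish two cases.
\begin{itemize}
\item Case 1: $\Psi_\infty(u)\equiv\Psi_u(\infty)$ is constant.

Then $\dot\Psi$ and $\vartheta$ vanish at $\infty\in S^2$, so $|\dot\Psi|^2$ and $b$ vanish there to second order, as does $\dot\sigma$. Thus
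\begin{equation}\label{decay}
|\dot\Psi|^2,\ \chi,\ \dot\chi=O(r^{-2}),
\end{equation}
and each $x$-derivative gains a factor $r^{-1}$. Since $e^{2\sigma}=O(r^{2\beta-2})$ and $\beta<1$, the estimates (\ref{potential}) apply to both sources in (\ref{poisson}) and to their $u$-derivatives. We define $\psi$ and $H_0$ by applying $\Delta^{-1}$.

\item Case 2: $\Psi_\infty(u)$ is not constant.

The sources and their derivatives are $O(r^{2\beta-2})$. For $|w'|>1$ we replace the kernel $\ln|w-w'|$ by $\ln|1-w/w'|+\re(w/w')$. The change is harmonic in $w$, and the new kernel is $O(|w'|^{-2})$. The integrals converge and give smooth solutions.
\end{itemize}

Conversely, take any smooth path of non-constant harmonic spheres with $\lambda E<2\pi$, centered by a translation, and any $Z$. Equations (\ref{gauge})--(\ref{H}) define a smooth solution of all the field equations, with complete fronts of total curvature $\lambda E$. We conclude that \textit{these are all the regular waves}, which is i).

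\section{Global properties for an arbitrary target}\label{anytarget}

This section is devoted to ii) and iii). We work in the coordinates of Sec.~\ref{general}.

\subsection{Geometry of the spacetime}

Take $\p_v$ to be future pointing. We will show that a regular wave is globally hyperbolic exactly when
\begin{equation}\label{criterion}
\dot\Psi_\infty\equiv0,\qquad Z=z_1(u)\,w,\qquad z_1\equiv0\ \text{ unless }\ \beta>\tfrac12 ,
\end{equation}
and that it is then geodesically complete. The first two arguments below adapt those of \cite{SSS} and \cite{FS}, respectively.

Assume (\ref{criterion}). On a compact interval of $u$, the metrics $h_u$ are uniformly equivalent to $h_*=(1+r^2)^{\beta-1}|dw|^2$. Let $\rho\simeq r^\beta/\beta$ be the $h_*$-distance to the origin. From (\ref{potential}) we obtain, with norms taken in $h_u$ and $d$ acting along the front,
\begin{equation}\label{bounds}
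|\dot\sigma|+|A|+|\dot A|\leq C,\qquad |dH|\leq C(1+\rho),\qquad |H|\leq C(1+\rho)^\gamma .
\end{equation}
Here $\gamma=1/\beta$ if $\beta>1/2$ and $\gamma=1$ otherwise, so that $\gamma<2$.

\textit{Geodesics.} A prime denotes the derivative along the curve. Geodesics have $u''=0$. If $u'=0$, then $x$ is a geodesic of the complete metric $h_u$. Otherwise we take $u$ as the affine parameter, and (\ref{christoffel}) gives
\begin{equation}
\frac{d}{du}|x'|^2=-2\dot\sigma|x'|^2+dH(x')-2\dot A(x').
\end{equation}
By (\ref{bounds}), the logarithmic derivative of $1+\rho^2+|x'|^2$ is bounded on bounded intervals. Hence $x$ exists for all $u$. In both cases $v''$ is a smooth function of $(u,x,u',x')$, so $v$ also exists for all values of the parameter. The spacetime is geodesically complete.

\textit{Sufficiency of (\ref{criterion}).} A future causal curve has $u'\geq0$, and where $u'=0$ it has $x'=0$ and $v'>0$. Fix its two endpoints. By (\ref{bounds}) there are constants $c,C>0$ with $u'v'\geq c|x'|_*^2-C(1+\rho)^\gamma u'^2$. Therefore, for any constant $m\geq0$,
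\begin{equation}\label{causal}
v'\geq2cm|x'|_*-\left[cm^2+C(1+\rho)^\gamma\right]u' .
\end{equation}
Let $\ell$ be the $h_*$-length of the projection to $\W$, $\rho_1$ the initial value of $\rho$, and $T=1+u_2-u_1$. Integrating (\ref{causal}) with $m=\ell/T$ gives
\begin{equation}
v_2-v_1\geq c\,\ell^2/T-CT(1+\rho_1+\ell)^\gamma .
\end{equation}
As $\gamma<2$, this bounds $\ell$ in terms of the endpoints. Equation (\ref{causal}) with $m=0$ then bounds the total variation of $v$.

The causal curves between two given points thus have uniformly bounded length in the complete Riemannian metric $du^2+dv^2+h_*$. This excludes closed causal curves, which could be traversed any number of times. By the limit curve theorem it also makes every causal diamond compact. These two properties amount to global hyperbolicity \cite{BS}.

\textit{Necessity of (\ref{criterion}).} Causality in the metric (\ref{metric}) is governed by a mechanical action \cite{Minguzzi}. We evaluate this action on dilated and rotated radial excursions, a device used by Cairo for vacuum pp-waves \cite{Cairo}.

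Let $y(u)$ be smooth, real and supported in $[u_1,u_2]$, and let $s=|y|^{1/\beta}$, which is $C^1$. For $\zeta\in\C$, the loop $w=\zeta s(u)$ lifts to a null curve from $(u,v,w)=(u_1,0,0)$ to $(u_2,I(\zeta),0)$, where
\begin{equation}
I(\zeta)=\int_{u_1}^{u_2}\left[H+2A(\dot w)+e^{2\sigma}|\dot w|^2\right]du .
\end{equation}
If $I(\zeta)<0$, the curve can be continued along $\p_v$ to $(u_2,0,0)$. In a globally hyperbolic wave the diamond between $(u_1,0,0)$ and $(u_2,0,0)$ is compact, so $I$ \textit{is bounded below} for each $y$.

Put $R=|\zeta|$. By (\ref{sigma}), $R^{-2\beta}e^{2\sigma}|\dot w|^2$ is bounded and tends to $\dot y^2/\beta^2$ almost everywhere as $R\to\infty$. Now average $I$ over $\arg\zeta$. The term with $A$ drops out, because $A_r=-r^{-1}\p_\theta\psi$. Since $\chi$ and $\dot\chi$ vanish at infinity, $\Delta H=(-2\lambda|\dot\Psi_\infty|^2+o(1))\,r^{2\beta-2}$. Two radial integrations show that the mean of $H$ on the circle of radius $r$ is $(-\lambda|\dot\Psi_\infty|^2/(2\beta^2)+o(1))\,r^{2\beta}$, whatever $Z$ is. Hence
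\begin{equation}
0\leq\lim_{R\to\infty}\frac{\beta^2}{R^{2\beta}}\int_0^{2\pi}I(Re^{i\theta})\frac{d\theta}{2\pi}
=\int\left(\dot y^2-\frac\lambda2|\dot\Psi_\infty|^2y^2\right)du .
\end{equation}
Take $y=y_0(u/T)$, with $y_0=1$ near the origin, and let $T\to\infty$. The first term tends to zero, which forces $\dot\Psi_\infty\equiv0$.

We are therefore in Case 1, where $H_0=O(\ln r)$ and $|A|$ is bounded. This gives
\begin{equation}
I(\zeta)=\re\sum_{k\geq1}\zeta^k\int z_k\,s^k\,du+O(R^{2\beta}).
\end{equation}
By the Borel--Carath\'eodory inequality, an entire function whose real part is bounded below by $-C(1+R)^{2\beta}$ is a polynomial of degree at most $2\beta$. Thus $\int z_ks^kdu=0$ for $k>2\beta$. Concentrating $y$ near an arbitrary point gives $z_k\equiv0$ for these $k$.

Only the borderline case $\beta=1/2$, $k=1$ remains. Here $s=y^2$, and the limit of $I/R$ along each ray gives $|\int z_1y^2du|\leq4\int\dot y^2du$. Apply this to $y=y_0(u/T)\pm a\,y_1(u)$, subtract the two integrals on the left, and let $T\to\infty$. The result is $|\int z_1y_1du|\leq2a\int\dot y_1^2du$ for all $a>0$ and all test functions $y_1$. Hence $z_1\equiv0$, and ii) is proved.

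\textit{Remark.} If the universal cover of $\mathcal N$ is not contractible, there is a non-constant harmonic sphere $\varphi$ \cite{SU}, which we may take to be centered. For any smooth $a:\R\to\C\setminus\{0\}$, the path $\Psi=\varphi(a(u)w)$ is in Case 1. Every such target thus admits non-trivial, smooth, complete and globally hyperbolic waves whenever $\lambda<2\pi/E$. Targets without harmonic spheres admit no regular waves.

\subsection{Mass per length}

Consider a Case 1 wave with $Z=0$. Its deficit angle is that of a string with mass per length $2\pi(1-\beta)/\kappa=KE$. In addition, (\ref{potential}) gives
\begin{equation}\label{pdef}
H=-\frac\kappa\pi\,p(u)\ln r+o(1),\qquad
\kappa p=\int\left[\lambda|\dot\Psi|^2+2\re(\dot\chi+\chi^2)\right]dS .
\end{equation}
This is the far field of a null beam with energy $p$ per unit length. We accordingly define the mass per length as $\mu(u)=KE+p(u)$. For the stationary matter field in \cite{BD}, it agrees with the quantity called $\mu_{x=0}$ there.

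Using $\re\chi^2=2\dot\sigma^2-|\chi|^2$, we can write
\begin{equation}\label{split}
\kappa p=\mathcal E+\frac{d}{du}\int2\dot\sigma\,dS,\qquad
\mathcal E\equiv\int\left(\lambda|\dot\Psi|^2-2|\chi|^2\right)dS .
\end{equation}
The gravitational contribution to $\mathcal E$ is negative. Nevertheless $\mathcal E>0$ unless $\dot\Psi$ vanishes on the front, as we now prove. The computation is the one behind H\"ormander's weighted $L^2$ estimate for $\bar\p$ \cite{Hormander}, and Eq.~(\ref{e1}) supplies exactly the constant needed.

Let $X=-4e^{-2\sigma}\bar\p\Delta^{-1}(e^{2\sigma}\chi)$ and $V=X\p+\bar X\bar\p$. By (\ref{potential}) and (\ref{decay}),
\begin{equation}\label{X}
\chi=-e^{-2\sigma}\p(e^{2\sigma}X),\qquad X=O(r^{1-2\beta}),\qquad \p_iX=O(r^{-2\beta}).
\end{equation}
An integration by parts, with a boundary term $O(r^{-2})$, gives $\int|\chi|^2dS=\int\bar X\,\bar\p\chi\,dS$. We evaluate the right side in two ways. Inserting (\ref{e2}) and taking the real part,
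\begin{equation}\label{id1}
\int|\chi|^2dS=-\frac\lambda2\int\langle\dot\Psi,d\Psi(V)\rangle\,dS .
\end{equation}
On the other hand, (\ref{X}) and (\ref{e1}) give $\bar\p\chi=-e^{-2\sigma}\p(e^{2\sigma}\bar\p X)+\frac\lambda2\ve X$, and conformality gives $\ve|X|^2=|d\Psi(V)|^2$. A second integration by parts, with a boundary term $O(r^{-2\beta})$, yields
\begin{equation}\label{id2}
\int|\chi|^2dS=\int\left(|\bar\p X|^2+\frac\lambda2|d\Psi(V)|^2\right)dS .
\end{equation}
Combining (\ref{id1}) and (\ref{id2}), we find
\begin{equation}\label{squares}
\mathcal E=\int\left(\lambda\,|\dot\Psi+d\Psi(V)|^2+2|\bar\p X|^2\right)dS\geq0 .
\end{equation}
If $\mathcal E=0$, then $X$ is entire and grows less than linearly, so it is constant. In that case $\chi=(1-\beta)X/w+O(r^{-2})$, and (\ref{decay}) forces $X=0$. Equation (\ref{squares}) then gives $\dot\Psi=0$.

Suppose that the wave is a pulse, with $\dot\Psi=0$ outside $[u_1,u_2]$, or that it is periodic with period $u_2-u_1$. The total derivative in (\ref{split}) then integrates to zero. Let $\omega$ be a closed two-form on $\mathcal N$ with $|\omega|\leq1$ on orthonormal pairs of vectors. Then $\int\Psi_u^*\omega$ is a homotopy invariant bounded by the area $E$. We conclude that
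\begin{equation}\label{bound}
\frac1{u_2-u_1}\int_{u_1}^{u_2}\mu\,du\ \geq\ KE\ \geq\ K\left|\int_{S^2}\Psi_u^*\omega\right| .
\end{equation}
The first inequality is saturated only if $\dot\Psi\equiv0$. Then $H=A=0$ and the solution is a static string. This proves iii). For $\mathcal N=S^2$ and winding number $q$, the lower bound is $4\pi K|q|$.

\section{Solutions of the $SU(2)$ ENLSM}\label{su2}

We now return to pions. We write the solutions in terms of polynomials, identify the previously known waves among them, and compute their baryon charge.

\subsection{Explicit form}

Every non-constant harmonic sphere in $S^3\subset\R^4$ is a rational map, of some degree $n\geq1$, onto a suitably oriented equatorial two-sphere \cite{Calabi}. Thus $E=4\pi n$ and $\beta=1-2\lambda n$, and the allowed degrees are $n<1/(2\lambda)$.

The unit normal $\nu(u)\in\R^4$ to the equator can be chosen smooth, since it is determined up to sign by $\Psi$ and $d\Psi$ at any unbranched point. Choose $\mathcal O(u)\in O(4)$ with last column $\nu$ and $\dot{\mathcal O}=(\dot\nu\nu^T-\nu\dot\nu^T)\mathcal O$. The matter field of a general regular wave is then
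\begin{equation}\label{rational}
\Psi=\frac1D\,\mathcal O(u)\left(2\re P\bar Q,\ 2\im P\bar Q,\ |P|^2-|Q|^2,\ 0\right)^T,\qquad D=|P|^2+|Q|^2,
\end{equation}
where $P$ and $Q$ are coprime polynomials in $w$, of maximal degree $n$, with coefficients smooth in $u$. Multiplying both by a function of $u$, we normalize the coefficients of $w^n$ so that $|P_n|^2+|Q_n|^2=1$ and $\bar P_n\dot P_n+\bar Q_n\dot Q_n=0$.

The motion of $\mathcal O$ contributes $-(\dot\nu\cdot\Psi)\nu$ to $\dot\Psi$. This is normal to the equator and drops out of (\ref{e2}). With $f=P/Q$ we have $\ve=\Delta\ln D$ and $\langle\dot\Psi,\bar\p\Psi\rangle=2\dot f\,\overline{\p f}/(1+|f|^2)^2$, from which
\begin{equation}\label{explicit}
e^{2\sigma}=D^{-2\lambda},\qquad
\chi=-2\lambda\,\frac{\bar P\dot P+\bar Q\dot Q}{D},\qquad
|\dot\Psi|^2=\frac{4|\dot PQ-P\dot Q|^2}{D^2}+(\dot\nu\cdot\Psi)^2 .
\end{equation}
The rest of the metric follows from (\ref{poisson}) and (\ref{H}). The waves with target $S^2$ are those with constant $\nu$.

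In Case 1 we can choose $\mathcal O$ so that $Q$ is monic and $\deg P<n$. The centering in (\ref{gauge}) removes the $w^{n-1}$ term of $Q$, and $\nu$ moves on the two-sphere orthogonal to $\Psi_\infty$. The globally hyperbolic waves thus carry $2n+2(n-1)+2=4n$ real matter profiles, restricted only by coprimality. If $4\lambda n<1$ they also carry the complex profile $z_1(u)$.

\begin{itemize}
\item Take $Q=w^n$, $P$ constant, and $\nu$ rotating in a fixed plane by an angle $F(u)$. Then $\chi=A=0$, and we recover the matter field of \cite{BD} with $|q|=n$. The metric chosen there has $H=H_0+\frac\kappa\pi p\ln r$, which amounts to placing a null line of energy $-p$ per length on the axis. By (\ref{bound}), no non-trivial Case 1 pulse can have both a smooth axis and a bounded $H$.

\item Take $Q=w^n$, $P=e^{iF(u)}$ and $\nu$ constant. Then $\Delta H_0=-8\lambda(r^{2n}-2\lambda)D^{-2-2\lambda}\dot F^2$. This agrees with the equation found in \cite{Giacomini} for the asymptotically conical spinning tubes without electromagnetic field.

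\item For $n=1$ the general Case 1 wave has $Q=w$ and $P=c(u)\neq0$. The core changes its size, twists and leaves the original equator, all independently. The integrals in (\ref{split}) are elementary:
\begin{equation}
\mathcal E=\pi|c|^{-4\lambda}\left[2(1-2\lambda)|\dot c|^2+\frac{|c|^2|\dot\nu|^2}{1+2\lambda}\right].
\end{equation}
In flat space a change of $c$ would cost infinite energy per length. That gravity makes this energy finite was found in the slow motion approximation in \cite{SS}; see also \cite{Gutowski}.
\end{itemize}

\subsection{Baryon charge}

The baryon current is dual to the pullback of the normalized volume form of $S^3$. For the field (\ref{rational}) this pullback is
\begin{equation}
{}^*J=\pm\frac1{2\pi^2}\,(\dot\nu\cdot\Psi)\,\ve\;du\wedge dx^1\wedge dx^2,
\end{equation}
with a constant sign fixed by orientations. The current is non-trivial whenever $\dot\nu\neq0$.

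Let $\Sigma$ be any hypersurface $v=v(u,w)$ with $u_1\leq u\leq u_2$, for instance a portion of a surface of constant $u+v$. The form $\ve\,d^2x$ is the pullback of the area form $d\Omega$ of the equator, which is covered $n$ times. Therefore
\begin{equation}\label{B}
B=\int_\Sigma{}^*J=\pm\frac{n}{2\pi^2}\int_{u_1}^{u_2}du\int_{S^2}\dot\nu\cdot\hat x\;d\Omega(\hat x)=0,
\qquad
\int_\Sigma|{}^*J|=\frac n\pi\int_{u_1}^{u_2}|\dot\nu|\,du .
\end{equation}
The wave carries equal baryon and antibaryon charges, each $n/2\pi$ times the length of the curve $\nu$.

The vanishing of $B$ extends to $SU(N)$ with its bi-invariant metric, including fields that lie in no $SU(2)$ subgroup. By Sec.~\ref{solutions}, $\Psi$ is smooth on $[u_1,u_2]\times S^2$. The charge $B=\frac1{24\pi^2}\int\text{Tr}(L\wedge L\wedge L)$ is thus finite and continuous in $u_2$. Modulo $2\pi$, the number $2\pi B$ is the difference between the Wess--Zumino terms of the maps $\Psi_{u_2}$ and $\Psi_{u_1}$. Hitchin proved that this term is $0$ or $\pi$ for any harmonic map from $S^2$ to a compact, simple, simply connected Lie group \cite{Hitchin}. Hence $2B$ is an integer. Since it vanishes at $u_2=u_1$, it vanishes identically, which proves iv).

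The non-zero charges in \cite{Canfora,BD,Barriga} come from a half-integer winding $q$, for which $U$ is sent to $U^{-1}$ after one turn around the axis. Our result shows that, in the theory (\ref{action}), no other ansatz can produce a regular wave with both a single valued $U$ and a net baryon charge.

\section{Conclusions}\label{concl}

We have shown that a regular parallel wave of an ENLSM consists of a path of minimal spheres in the target, together with a harmonic term in $H$. Every path with $\lambda E<2\pi$ occurs. The field equations need not be supplemented with asymptotic conditions: completeness of the fronts and continuity of the deficit angle already force the conical asymptotics and smoothness at infinity.

The asymptotic value of the matter field has a causal meaning. If it moves, however slightly, the wave focuses light as a plane wave does \cite{Penrose}, and no choice of the harmonic term restores global hyperbolicity. If it is fixed, Eq.~(\ref{criterion}) selects the globally hyperbolic waves, all of which are geodesically complete. The static relation between mass and winding number becomes the inequality (\ref{bound}), and the wave disappears exactly when the bound $KE$ is reached, in line with the expectation expressed in \cite{BD}. The baryon charge cannot play a similar role, because it vanishes.

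We have not treated the fine tuned fronts with total curvature $2\pi$ or $4\pi$, and we make no claim about stability. It remains open whether (\ref{bound}) extends to asymptotically conical spacetimes without a parallel null vector, and whether such spacetimes can support strings with a topological baryon charge.

\end{document}
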